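\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\st}{\,:\,}

\title{The tight Isolation Lemma has a short threshold proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an inclusion-free hypergraph whose $n$ vertices receive weights from $\{1,\dots,d\}$. Faber \& Harris (2026) proved that at least
\[
n\sum_{j=0}^{d-1} j^{n-1}
\]
of the weight assignments produce a unique edge of minimum weight, even when the edges carry arbitrary offsets. The singleton hypergraph meets this bound.

We give a simpler proof. It breaks a tie by resetting a minimal set of vertices to the smallest weight present. Minimality lets us recover the erased weights, and the theorem follows by comparing degrees in a bipartite graph.
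\end{abstract}

\section{Introduction}

The Isolation Lemma of Mulmuley, Vazirani, and Vazirani \cite{MVV87} says that random vertex weights from a large enough range are likely to single out one lightest edge of a hypergraph. A weight assignment which does so is \emph{isolating}, and that edge is its \emph{isolated edge}. Randomized algorithms use the lemma to select one solution of a search problem from among many.

For $n$ vertices and weights in $[d]=\{1,\dots,d\}$, the argument of \cite{MVV87} yields at least $d^n(1-n/d)$ isolating assignments, and that of Ta-Shma \cite{TaShma15} yields at least $(d-1)^n$. Faber \& Harris conjectured in \cite{FH18}, and proved in \cite{FH26}, that the worst case is the singleton hypergraph $S_n=\{\{1\},\dots,\{n\}\}$.

This note gives a short proof of their theorem, in the same generality. Let $H$ be a non-empty hypergraph on $[n]$ which is inclusion-free, meaning that no edge contains another. Given offsets $f:H\to\R$ and an assignment $w\in[d]^n$, an edge $e$ has weight
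\[
fw(e)=f(e)+\sum_{v\in e}w(v).
\]

\begin{theorem}[\cite{FH26}]\label{thm:main}
For all $d,n\geq 1$ and all such $H,f$, at least
\[
n\sum_{j=0}^{d-1}j^{n-1}
\]
assignments $w\in[d]^n$ are isolating, where $0^0=1$. Equality holds for $H=S_n$ and $f\equiv 0$.
\end{theorem}

The only earlier proof we know is that of \cite{FH26}. After a reduction to assignments with smallest weight one, it subtracts one from the weights on a set which identifies a minimum-weight edge. It spreads fractional charges, built from reciprocals of binomial coefficients, over the choices of this set. A binomial identity and a weighted inequality for antichains then bound the charges sent and received.

The new step here is to take a \emph{minimal} identifying set and lower its weights \emph{all the way} to the smallest weight present. This appears to destroy information, but Lemma~\ref{lem:recover} shows that both the set and its old weights can be read off from the result, given one vertex. As a consequence, we need neither the initial reduction, nor the binomial charges, nor the two counting lemmas.

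The other ingredients come from earlier work. Lowering weights inside a minimum-weight edge is the idea of \cite{TaShma15}. The bipartite graph framework, the count by reciprocal degrees, and the two cases in Section~\ref{sec:proof} are from \cite{FH18}. The identifying sets are the private pairs of \cite{FH26}, where it is also observed that $m-1$ vertices suffice to identify one of $m$ edges. The formula which recovers an erased weight is the threshold of a vertex, as in \cite{MVV87}. Everything we use is proved below.

\section{Definitions}

Fix $d,n,H,f$. For $w\in[d]^n$, write $\calM(w)$ for the family of edges minimizing $fw$, and $I(w)$ for the set of vertices minimizing $w$. We will compare the sets
\[
X=\{w\in[d]^n\st |I(w)|=1\}
\qquad\text{and}\qquad
Z=\{w\in[d]^n\st |\calM(w)|=1\}.
\]
Thus $Z$ consists of the isolating assignments for $H,f$, and $X$ consists of those for $S_n$ with zero offsets. Choosing the lightest vertex, its weight $d-j$, and the remaining weights gives
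\[
|X|=n\sum_{j=0}^{d-1}j^{n-1}.
\]
So Theorem~\ref{thm:main} amounts to the inequality $|Z|\geq|X|$.

\begin{definition}
A set $S\subseteq[n]$ is \emph{private} for $w$ if exactly one edge of $\calM(w)$ contains it. It is a \emph{minimal} private set if no proper subset is private. The \emph{reset} of $w$ on $S$ is the assignment $w^S\in[d]^n$ which equals $\min_v w(v)$ on $S$ and agrees with $w$ elsewhere.
\end{definition}

Every private set contains a minimal one. The empty set is allowed, and it is private exactly when $w$ is already isolating.

\section{A recovery lemma}

\begin{lemma}\label{lem:recover}
Let $w\in X$ with $I(w)=\{i\}$, and let $S$ be a minimal private set for $w$ with $i\notin S$. Let $e$ be the edge of $\calM(w)$ containing $S$, and put $u=w^S$. Then:
\begin{enumerate}
\item[(a)] $u$ is isolating with isolated edge $e$, and $I(u)=S\cup\{i\}$;
\item[(b)] $|I(u)|\leq|\calM(w)|$;
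\item[(c)] $w$ is determined by $u$ and $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $i$ is the only lightest vertex of $w$, we have $I(u)=S\cup\{i\}$, and the drop $\delta(v)=w(v)-u(v)$ is positive for each $v\in S$. As $S\subseteq e$, every edge $h$ satisfies
\begin{equation}\label{eq:gap}
fu(h)-fu(e)=\bigl(fw(h)-fw(e)\bigr)+\sum_{v\in S\setminus h}\delta(v).
\end{equation}
Both terms on the right are non-negative. They both vanish only if $h\in\calM(w)$ and $S\subseteq h$, that is, only if $h=e$. This proves (a).

For each $v\in S$, minimality shows that $S\setminus\{v\}$ lies in a second edge $h_v\in\calM(w)$. This edge cannot contain $S$, so
\[
S\setminus h_v=\{v\}.
\]
Hence $e$ and the edges $h_v$ are $|S|+1$ distinct members of $\calM(w)$, which proves (b).

Finally, let $v\in S$. The right side of \eqref{eq:gap} is at least $\delta(v)$ whenever $v\notin h$, and it equals $\delta(v)$ for $h=h_v$. Therefore
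\begin{equation}\label{eq:threshold}
\delta(v)=\min_{h\in H\st v\notin h}\bigl(fu(h)-fu(e)\bigr).
\end{equation}
By (a), the pair $(u,i)$ determines $e$ and $S=I(u)\setminus\{i\}$. Then \eqref{eq:threshold} gives $w$ on $S$, and $w=u$ elsewhere. This proves (c).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Form a bipartite graph on disjoint copies of $X$ and $Z$: join each $w\in X$ to $w^S$, for every minimal private set $S$ for $w$ which avoids the lightest vertex of $w$. By Lemma~\ref{lem:recover}(a), these resets do lie in $Z$.

Consider $u\in Z$ with isolated edge $e$. The lightest vertex $i$ of any neighbor of $u$ satisfies
\begin{equation}\label{eq:candidates}
i\in I(u)\qquad\text{and}\qquad I(u)\setminus\{i\}\subseteq e.
\end{equation}
By Lemma~\ref{lem:recover}(c), each such $i$ accounts for at most one neighbor. In particular, $\deg(u)\leq|I(u)|$.

We claim that every $w\in X$ satisfies
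\begin{equation}\label{eq:local}
\sum_{u\sim w}\frac{1}{\deg(u)}\geq 1,
\end{equation}
where the sum runs over the neighbors of $w$. To see this, let $I(w)=\{i\}$.

\paragraph{Case I: $i\notin e$ for some $e\in\calM(w)$.}
The set $e$ is private because $H$ is inclusion-free. Resetting a minimal private subset of $e$ gives a neighbor $u$ with isolated edge $e$. Since $i\in I(u)\setminus e$, no vertex other than $i$ can satisfy \eqref{eq:candidates}. So $\deg(u)=1$, and \eqref{eq:local} holds.

\paragraph{Case II: $i\in e$ for all $e\in\calM(w)$.}
Let $m=|\calM(w)|$. For each $e\in\calM(w)$ the set $e\setminus\{i\}$ is private, since an edge of $\calM(w)$ containing it would contain all of $e$. Resetting a minimal private subset of $e\setminus\{i\}$ gives a neighbor with isolated edge $e$. So $w$ has at least $m$ distinct neighbors. Each neighbor $u$ has $\deg(u)\leq|I(u)|\leq m$ by Lemma~\ref{lem:recover}(b), and again \eqref{eq:local} holds.

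\medskip

Now sum \eqref{eq:local} over $w\in X$. Each $u\in Z$ of positive degree contributes exactly one in total, so
\[
|X|\leq\sum_{w\in X}\sum_{u\sim w}\frac{1}{\deg(u)}\leq|Z|.
\]
This proves Theorem~\ref{thm:main}. \qed

\section{Extensions}

A reset preserves the smallest vertex weight. We may therefore sum \eqref{eq:local} over only those $w$ whose smallest weight is a given $j\in[d]$. This shows that at least $n(d-j)^{n-1}$ isolating assignments have smallest weight $j$, which is the layer bound of \cite{FH26}.

\medskip

The proof also applies when the weight of an edge is
\[
f(e)+\sum_{v\in e}g_v(w(v))
\]
for strictly increasing functions $g_v:[d]\to\R$. The only change is to put $\delta(v)=g_v(w(v))-g_v(u(v))$ in Lemma~\ref{lem:recover}. This quantity is still positive on $S$, and together with $u(v)$ it still determines $w(v)$. Faber \& Harris remark that their argument extends further, to objectives specified by two axioms. We make no claim about that setting, since \eqref{eq:gap} uses additivity.

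\end{document}
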